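# A short proof that 2×3 patterns force quasirandomness of Latin squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper, Král', Lamaison and Mohr proved that a sequence of Latin squares is quasirandom if every $2\times3$ pattern has density $1/720+o(1)$. We give a short proof from first principles, both for Latin squares and for their limit objects. It uses only the probability that the two rows of a random $2\times3$ submatrix have their maxima in the same column. The proof for Latin squares needs no limit theory.

## 1. Introduction

### Definitions

A *Latin square* $L$ of order $n$ is an $n\times n$ matrix in which each row and each column is a permutation of $[n]=\{1,\dots,n\}$. A $k\times\ell$ *pattern* $A$ is a $k\times \ell$ matrix containing each of $1,\dots,k\ell$ once. Its *density* $t(A,L)$ is the probability that the entries of a uniformly random $k\times\ell$ submatrix of $L$ are distinct and in the same relative order as those of $A$. A sequence of Latin squares of orders $n\to\infty$ is *quasirandom* if $t(A,L)\to1/(k\ell)!$ for all $k,\ell$ and every $k\times\ell$ pattern $A$.

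Garbe, Hancock, Hladký and Sharifzadeh [5] introduced the corresponding limit objects. As in [4], let $\Omega=[0,1]$, with Lebesgue measure $\lambda$. A *Latinon* $(W,f)$ consists of a measure-preserving map $f:\Omega\to[0,1]$ and a measurable family of Borel probability measures $W(x,y)$ on $[0,1]$, indexed by $(x,y)\in\Omega^2$, such that
$$\int_\Omega W(x,y)\,dy=\int_\Omega W(y,x)\,dy=\lambda\qquad\text{for almost every }x. \tag{1}$$
To define $t(A,W,f)$, choose $x_1,\dots,x_k$ and $y_1,\dots,y_\ell$ independently and uniformly in $\Omega$, sort each list by the value of $f$, and draw entries $Z_{ij}$ independently from $W(x_i,y_j)$. Then $t(A,W,f)$ is the probability that $(Z_{ij})$ is ordered as $A$. The Latinon is *quasirandom* if this probability always equals $1/(k\ell)!$.

### The known result

The following was conjectured in [5].

**Theorem** (Cooper, Král', Lamaison and Mohr [4]). *A Latinon in which every $2\times3$ pattern has density $1/720$ is quasirandom; in fact $W(x,y)=\lambda$ almost everywhere. A sequence of Latin squares of orders tending to infinity, in which every $2\times3$ pattern has density $1/720+o(1)$, is quasirandom.*

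They also showed that neither the $2\times2$ patterns nor the one-row patterns suffice.

Theirs is the only previous proof we know of. It considers the four-cycle density of each kernel $W(x,y)([0,z])$, and evaluates the integral of this density over $z$ by a weighted count of patterns. The equality case of the Cauchy–Schwarz inequality then determines the codegrees of each kernel almost everywhere. A lemma from the theory of finitely forcible graphons [3, 9] transfers this information to the diagonal, a null set, and a second equality case identifies $W$. The statement about Latin squares is deduced from the compactness theorem for Latinons, a main result of [5].

### What is new

Call a $2\times3$ matrix with distinct entries *aligned* if the maxima of its two rows lie in the same column. Rotating the second row shows that exactly one third of the $2\times3$ patterns are aligned. Write $a(L)$, or $a(W,f)$, for the sum of their densities. The hypotheses above make this sum $1/3$, exactly or in the limit. So the following two statements contain the theorem of [4] in full.

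**Theorem 1.** *If a Latinon satisfies $a(W,f)=1/3$, then $W(x,y)=\lambda$ almost everywhere, and the Latinon is quasirandom.*

**Theorem 2.** *If a sequence of Latin squares of orders $n\to\infty$ satisfies $a(L)\to1/3$, then it is quasirandom.*

This criterion compares entries only within rows, and it reduces the proof to two observations.

1. The quantity $(a-\frac13)/3$ is a variance. If it vanishes, then in almost every triple of columns, each column holds the largest of the three entries in one third of the rows.
2. That property makes a single mean square vanish, and this says that the entries in any set of columns are uniformly distributed in almost every row.

The four-cycle densities, the weighted count and the diagonal lemma are not needed. Both observations tolerate small errors, so they apply directly to finite squares, where a short count takes the place of the compactness theorem. Sections 2 and 3 are independent of each other, and neither uses any cited result.

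**Credit for ideas.** Using a further entry of a row as a uniform threshold is an idea from [4]. Expressing a mean-square distance between distribution functions through order probabilities is classical in statistics [6, 7]. The variance argument and the cell-by-cell count follow standard practice for quasirandom graphs [2, 8]. The property in observation 1 is an almost-everywhere form of min-wise independence for triples [1].

## 2. Latinons: proof of Theorem 1

Choose $x_1,x_2,y_1,y_2,y_3$ independently and uniformly in $\Omega$, without sorting, and draw $Z_{ij}$ independently from $W(x_i,y_j)$. By (1), any two of the six entries are independent and uniform, so almost surely there are no ties. Sorting rows and columns does not affect alignment, so $(Z_{ij})$ is aligned with probability $a(W,f)=1/3$.

**Step 1: a variance.** Let $M_i$ be the event that $Z_{i1}\le Z_{i3}$ and $Z_{i2}\le Z_{i3}$, and put
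$$q=\mathbb P(M_1\mid y_1,y_2,y_3).$$
Given $y_1,y_2,y_3$, the two rows are independent and identically distributed. By the symmetry of the three columns,
$$\mathbb E q=\mathbb P(M_1)=\tfrac13,\qquad \mathbb E q^2=\mathbb P(M_1\cap M_2)=\tfrac13\,a(W,f)=\tfrac19 .$$
Hence $q=1/3$ almost surely.

**Step 2: a mean square.** Fix a measurable set $S\subseteq\Omega$, and put
$$g=\mathbf 1_S-\lambda(S),\qquad d(x,z)=\int_\Omega g(y)\,W(x,y)([0,z])\,dy .$$
Given $x_1$, the three pairs $(y_j,Z_{1j})$ are independent, and $Z_{13}$ is uniform by (1). We compute $\mathbb E[g(y_1)g(y_2)\mathbf 1_{M_1}]$ in two ways, conditioning once on $(x_1,Z_{13})$ and once on $(y_1,y_2,y_3)$. This gives
$$\int_\Omega\int_0^1 d(x,z)^2\,dz\,dx=\mathbb E[g(y_1)g(y_2)\,q]=\frac13\Big(\int_\Omega g\Big)^2=0 .$$

So for every measurable $R\subseteq\Omega$, the function
$$z\ \longmapsto\ \int_R d(x,z)\,dx=\int_{R\times S}\big(W(x,y)([0,z])-z\big)\,dx\,dy$$
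vanishes almost everywhere. Being right-continuous, it vanishes at every $z\in[0,1)$. Since $R$ and $S$ are arbitrary, for each such $z$ we have $W(x,y)([0,z])=z$ for almost all $(x,y)$. Letting $z$ range over the rationals gives $W(x,y)=\lambda$ almost everywhere. The entries of every sampled matrix are therefore independent and uniform, so all their orders are equally likely. ∎

## 3. Latin squares: proof of Theorem 2

Let $L$ have order $n$. In probabilities and expectations, the row indices $x,x_i$ and column indices $y,y_j$ are independent and uniform in $[n]$. Write $Z_{ij}=L(x_i,y_j)$.

**Step 1: a variance.** Let $M_i$ be the event that $Z_{i1}\le Z_{i3}$ and $Z_{i2}\le Z_{i3}$, and put $q=\mathbb P(M_1\mid y_1,y_2,y_3)$. Any two entries of the $2\times3$ matrix $(Z_{ij})$ coincide with probability $1/n$, so ties and repeated indices have probability $O(1/n)$. Alignment does not depend on the order of the rows and columns. By the symmetry of the three columns,
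$$\mathbb E q=\tfrac13+O(1/n),\qquad \mathbb E q^2=\mathbb P(M_1\cap M_2)=\tfrac13\,a(L)+O(1/n).$$
Thus $\varepsilon=\mathbb E|q-\frac13|$ satisfies
$$\varepsilon^2\le\mathbb E\big(q-\tfrac13\big)^2=\tfrac13\big(a(L)-\tfrac13\big)+O(1/n)\longrightarrow0. \tag{2}$$

**Step 2: a mean square.** Fix $R,S\subseteq[n]$. For $s=0,\dots,n$ put
$$g=\mathbf 1_S-\frac{|S|}n,\qquad d(x,s)=\frac1n\sum_{y:\,L(x,y)\le s}g(y).$$
Given $x_1,y_1,y_2$, the entry $Z_{13}$ is uniform in $[n]$. Since $g$ has mean zero and $|g|\le1$,
$$\frac1{n^2}\sum_{x,s\in[n]}d(x,s)^2=\mathbb E\big[g(y_1)g(y_2)\mathbf 1_{M_1}\big]=\mathbb E\big[g(y_1)g(y_2)(q-\tfrac13)\big]\le\varepsilon. \tag{3}$$
By Cauchy–Schwarz, the function
$$\Delta(s)=\frac1n\sum_{x\in R}d(x,s)=\mathbb P\big(x\in R,\ y\in S,\ L(x,y)\le s\big)-\frac sn\,\mathbb P(x\in R,\ y\in S)$$
has mean square at most $\varepsilon$ on $[n]$.

Also $\Delta(0)=0$ and $|\Delta(s)-\Delta(s-1)|\le1/n$, because $s$ occurs once in each row. So if $h=\max|\Delta|$, then $|\Delta|\ge h/2$ at no fewer than $hn/2$ points of $[n]$. Hence $(h/2)^3\le\varepsilon$. Subtracting two values of $\Delta$ shows that, for every interval $I=(\alpha,\beta]\subseteq(0,1]$,
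$$\Big|\,\mathbb P\big(x\in R,\ y\in S,\ L(x,y)/n\in I\big)-|I|\,\mathbb P(x\in R,\ y\in S)\Big|\le\eta, \tag{4}$$
where $\eta=4\varepsilon^{1/3}+1/n$ tends to $0$ and does not depend on $R$, $S$ or $I$.

**Step 3: counting.** Fix a $k\times\ell$ pattern $A$ and put $r=k\ell$. Let $B$ be the event that $x_1<\dots<x_k$ and $y_1<\dots<y_\ell$. Then $\mathbb P(B)\to1/(k!\,\ell!)$, and $t(A,L)$ is the probability, given $B$, that $(Z_{ij})$ is ordered as $A$.

Split $(0,1]$ into $m$ equal half-open intervals, and assign one of them, $I_{ij}$, to each cell $(i,j)$. We claim that
$$\Big|\,\mathbb P\big(B,\ Z_{ij}/n\in I_{ij}\text{ for all }i,j\big)-m^{-r}\,\mathbb P(B)\Big|\le r\eta. \tag{5}$$
To see this, remove the conditions $Z_{ij}/n\in I_{ij}$ one at a time. When removing the one for $(i,j)$, fix all indices except $x_i$ and $y_j$. No other condition, including the inequalities defining $B$, involves both $x_i$ and $y_j$. Together, the other remaining conditions therefore say that $x_i\in R$ and $y_j\in S$, for some sets $R$ and $S$. By (4), the condition for $(i,j)$ can be replaced by a factor $1/m$ with error at most $\eta$. Averaging over the fixed indices and repeating for all $r$ cells proves (5).

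There are $\binom mr$ ways to assign distinct intervals to the cells in the order prescribed by $A$. The corresponding events are disjoint, and each forces the pattern $A$. Hence
$$t(A,L)\ge\binom mr\Big(m^{-r}-\frac{r\eta}{\mathbb P(B)}\Big). \tag{6}$$
Letting $n\to\infty$ and then $m\to\infty$ gives $\liminf t(A,L)\ge1/r!$. This holds for each of the $r!$ patterns of size $k\times\ell$, and their densities sum to at most $1$. So each density tends to $1/r!$. ∎

## 4. Two by-products

**An explicit rate.** Put $\delta=|a(L)-\frac13|+\frac1n$. By (2), $\eta=O(\delta^{1/6})$. Take $m=\lceil\eta^{-1/(r+1)}\rceil$ in (6), and use again that the densities sum to at most $1$. For every $k\times\ell$ pattern $A$, this gives
$$\Big|t(A,L)-\frac1{(k\ell)!}\Big|=O_{k,\ell}\big(\delta^{1/(6k\ell+6)}\big).$$
The compactness argument in [4] gives no rate.

**A criterion on pairs of columns.** In (3), and in the definition of $\varepsilon$, we may replace $q$ by its average over $y_3$. Since $\max(u,v)=\frac12(u+v+|u-v|)$, this average is
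$$\bar q(y_1,y_2)=\frac{n+1}{2n}-\frac1{2n^2}\sum_{x\in[n]}|L(x,y_1)-L(x,y_2)| .$$
Steps 2 and 3 then show that $\mathbb E|\bar q-\frac13|\to0$ implies quasirandomness, and (2) gives the converse. So a sequence of Latin squares is quasirandom if and only if all but $o(n^2)$ pairs of columns are at $\ell_1$-distance $(\frac13+o(1))n^2$.
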